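\documentclass[12pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dv}{div}
\def\Q{\mathbb Q}\def\C{\mathbb C}\def\cA{\mathcal A}\def\cV{\mathcal V}
\def\cE{\mathcal E}\def\cJ{\mathcal J}\def\cO{\mathcal O}\def\ve{\varepsilon}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{cor}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{qu}[lemm]{Question}
\newtheorem{setup}[lemm]{Setting}
\numberwithin{equation}{section}

\begin{document}
\title{On pluricanonical birationality of irregular orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho_n$ be the optimal bound for pluricanonical birationality of $n$-dimensional orbifolds of general type. We show that, for all large $n$, the same bound holds for every orbifold of general type, of any dimension, whose Albanese fibers have dimension at most $n$.
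\end{abstract}
\maketitle

\section{Introduction}
Let $r_n$ be the least integer such that $|mK_X|$ is birational for every $m\ge r_n$ and every smooth complex projective $n$-fold $X$ of general type. A principle going back to Chen and Hacon \cite{CH} says that the pluricanonical maps of an irregular variety are governed by those of its Albanese fiber. J.-J.~Chen, J.~A.~Chen, M.~Chen and Z.~Jiang \cite{CCCJ} asked whether the principle holds with no loss in the optimal constants.

\begin{qu}\label{Q}
Does the bound $r_n$ remain valid for irregular varieties of general type of dimension $n+1$?
\end{qu}

The following is known for a variety $X$ of general type.
\begin{itemize}
\item[1)] The answer is positive for $n=1$, and for $n=2$ by \cite{CCCJ}.
\item[2)] If the Albanese fibers have dimension $0$, resp.\ $1$, then $|3K_X|$, resp.\ $|4K_X|$, is birational (\cite{JLT}, \cite{JS}).
\item[3)] The bound $r_n$ is valid for $(n+1)$-folds of very large volume (\cite{CL}).
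\end{itemize}

In this article we study the question for \emph{orbifolds}, that is, projective klt pairs $(X,B)$ whose coefficients have the form $1-1/e$ with $e\in\mathbb N$. When $K_X+B$ is big, let $r(X,B)$ be the least $r\geq1$ such that the map $\varphi_m$ given by $|\lfloor m(K_X+B)\rfloor|$ is birational for all $m\ge r$. Let $\rho_n$ be the maximum of $r(X,B)$ in dimension $n$. It is finite by Hacon--McKernan--Xu \cite{HMX1, HMX2}. Our main result gives a positive answer for orbifolds for all but finitely many $n$, with no restriction on $\dim X$.

\begin{theo}\label{main}
There is an integer $n_0$ with the following property. Let $n\ge n_0$, and let $(X,B)$ be an orbifold of general type whose general Albanese fiber has dimension at most $n$. Then $\varphi_m$ is birational for all $m\ge\rho_n$. In particular, this holds for every irregular orbifold of general type of dimension $n+1$.
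\end{theo}

\begin{rema}
The bound is optimal in every dimension $>n$: multiply an orbifold attaining $\rho_n$ by curves of genus $2$. The proof gives no value for $n_0$. Nor does it settle Question \ref{Q} in its original form, with $B=0$ and $r_n$ in place of $\rho_n$, because Lemmas \ref{genus} and \ref{sylv} create boundaries even when $B=0$.
\end{rema}

Generic vanishing alone gives the bound $3\rho_n$ (Corollary \ref{three}). To remove the factor $3$ without knowing $\rho_n$, we describe the orbifolds which come close to the maximum. Let $(X,B)$ be a canonical model and $D=K_X+B$. For a divisorial valuation $v$, let $A(v)$ be its log discrepancy, and put
$$\tau(v)=\sup\{v(\Delta)\mid 0\le\Delta\sim_\Q D\},\qquad \alpha(X,B)=\inf_v A(v)/\tau(v).$$

\begin{theo}\label{ext}
\begin{enumerate}
\item There is $c>0$ such that $\log\rho_n=(c+o(1))2^n$.
\item Uniformly for $n$-dimensional canonical models with $r=r(X,B)\ge\rho_n/3$,
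$$r^n\vol(K_X+B)\le\rho_n^{o(1)}\quad\text{and}\quad\alpha(X,B)\ge\rho_n^{1/2-o(1)}.$$
\end{enumerate}
\end{theo}

Here is the idea of the proof. The projective cone over the canonical model carries a nowhere vanishing volume form. At each gap between the successive minima of the cone, in the sense of Ambro--Ito \cite{AI}, we get a covering family of subvarieties, each with a rational top form. If this form is logarithmic, adjunction produces a pair of smaller dimension which bounds the next minimum. If it is not, we bound $r(X,B)$ by finding a log canonical place cut out by functions of small degree. This yields a recursion of Sylvester type, modelled on Hensley's argument for lattice polytopes \cite{He}; compare \cite{BDY} for volumes of Fano varieties. Koll\'ar's example grows at the same rate, so the recursion is asymptotically an equality, and Theorem \ref{ext} follows. Finally, if the Albanese fiber is nearly extremal, the direct images of pluricanonical sheaves have small rank and nearly proportional slopes. Integrality of their determinants then supplies the missing positivity on the Albanese variety.

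Section 2 contains facts on Seshadri constants. In Section 3 we construct the log canonical places. We study the cone in Section 4, complete the proof of Theorem \ref{ext} in Section 5, and prove Theorem \ref{main} in Section 6.

\subsection{Notations}
We work over $\C$. We put $R_m=H^0(\lfloor m(K_X+B)\rfloor)$ and $P_m=\dim R_m$. Note that $\lfloor m(K_X+B)\rfloor=K_X+\lceil(m-1)(K_X+B)\rceil$. Without changing $R=\bigoplus R_m$, we may replace an orbifold of general type by a log smooth orbifold or by its canonical model \cite{BCHM}. We set $\rho_i=1$ for $i\le0$ and $\Pi_n=\prod_{1\le i\le n}\rho_i$. The sequence $\rho_n$ is non-decreasing. We write $x\lesssim y$ if $x\le2^{Q(n)}y$ for a polynomial $Q$ with absolute coefficients.

For a nonzero rational $m$-canonical form $\omega$, put $A_\omega(\ord_E)=1+\frac1m\ord_E\omega$, extended homogeneously to multiples of $\ord_E$. We call $\omega$ \emph{logarithmic} if $A_\omega\ge0$. In that case an \emph{lc place} of $\omega$ is a divisorial valuation $v$ with $A_\omega(v)=0$. Rational exponents in products of forms and functions are understood by passing to a power.

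\section{Preliminary results}
\subsection{Seshadri constants}
For a big $\Q$-divisor $M$, let $\ve(M)$ be its moving Seshadri constant at a very general point. It is homogeneous, depends only on the section ring, and does not decrease when an effective divisor is added. For nef $M$ it is the maximum of the usual Seshadri constants at smooth points. We use three standard facts in dimension $k$ (see \cite{La}).
\begin{itemize}
\item[(S1)] (Siu) If $M$ is nef, $H$ is nef and big, and $M\cdot H^{k-1}\le\lambda H^k$, then $k\lambda H-M$ is pseudo-effective.
\item[(S2)] If $X$ is smooth and $\ve(M)>2k$, then $|K_X+\lceil M\rceil|$ is birational. Hence $r(X,B)\le2k/\ve(K_X+B)+2$ for an orbifold.
\item[(S3)] If $|\lfloor M\rfloor|$ is generically finite, then $\ve(M)\ge1$ and $\vol(M)\ge1$. Hence $\ve(K_X+B)\ge1/\rho_k$ for an orbifold of general type.
\end{itemize}
The last inequality extends to lc pairs of general type in which the coefficient $1$ is also allowed: pass to a log resolution and replace $1$ by $1-1/q$ with $q\gg0$.

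\subsection{Pairs with a logarithmic top form}
\begin{lemm}\label{genus}
Let $Z$ be a smooth projective $k$-fold and $\Delta$ a reduced snc divisor. If $K_Z+\Delta$ is big and has a nonzero section, then $\ve(K_Z+\Delta)\ge1/(4\rho_{k-1})$.
\end{lemm}
\begin{proof}
Take $G_0\in|K_Z+\Delta|$. After blowing up and adding the exceptional divisors to $\Delta$, we may assume that $\Delta^+=(\Delta+G_0)_{\rm red}$ is snc. Then $G=G_0+\Delta^+-\Delta$ belongs to $|K_Z+\Delta^+|$ and $G\le2G_0$. It suffices to show that $\ve(G)\ge1/(2\rho_{k-1})$.

Some component $T$ of $G$ is not contained in $\mathbf B_+(G)$. Otherwise, for a small ample $H$, the negative part of $G-H$ would contain $\delta G$ for some $\delta>0$. Then $\vol(G-H)=\vol((1-\delta)G-H)$, which is impossible as $G$ is big.

Put $L=K_Z+(1-\frac1q)\Delta^+$ with $q\gg0$. The classes $\frac12L\pm\frac1q\Delta^+$ and $L-\frac12G$ are close to $\frac12G$, so their augmented base loci do not contain $T$. Let $Z'$ be a $\Q$-factorial minimal model of $(Z,(1-\frac1q)\Delta^+)$, and mark pushforwards by primes. The divisor $T$ is not contracted, and $L'|_{T'}$ is nef and big. By the ACC for lc thresholds \cite{HMX2}, the pair $(Z',\Delta^{+\prime})$ is lc for $q\gg0$. Adjunction gives an lc pair on the normalization of $T'$, with coefficients $1-1/e$ or $1$. Up to effective divisors, its log canonical class lies between $\frac12L'|_{T'}$ and $\frac32L'|_{T'}$. So $\ve(L'|_{T'})\ge2/(3\rho_{k-1})$ if $k>1$.

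Let $p\in T'$ be very general. Since $L'-\frac12T'$ is $\Q$-effective, and so is equivalent to $bT'+G''$ with $b\ge\frac12$, $G''\ge0$ and $p\notin G''$, any curve $\Gamma\not\subset T'$ through $p$ satisfies $L'\cdot\Gamma\ge\frac12\mult_p\Gamma$. Hence $\ve(G)\ge\ve(L')\ge1/(2\rho_{k-1})$.
\end{proof}

\section{Log canonical places of small height}
\begin{setup}\label{set}
Let $Z$ be a normal projective $k$-fold and $H$ an ample $\Q$-divisor. For a Weil divisor $G$, put $\deg G=G\cdot H^{k-1}/H^k$. The \emph{height} $\hgt(\phi)$ of a rational function is the degree of its polar divisor. Fix $\kappa\ge1$ such that $\deg K_Z\le\kappa$ and $\C(Z)$ has a transcendence basis of height $\le\kappa$.
\end{setup}

For a rational vector field $\partial$ and a function or pluricanonical form $\omega\neq0$, write $\partial\log\omega=(\mathcal L_\partial\omega)/\omega$, where $\mathcal L$ is the Lie derivative.

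\begin{lemm}\label{der}
Let $x_1,\dots,x_k$ be a transcendence basis of height $\le\lambda$, where $\lambda\ge\kappa$. Let $\omega$ be a rational $m$-canonical form, $m\ge0$, whose divisor has support of degree $\le2\lambda$. If $\partial$ is $\partial/\partial x_i$ or $x_i\partial/\partial x_i$, then $\hgt(\partial\log\omega)\le13k\lambda$.
\end{lemm}
\begin{proof}
The poles of $dx=dx_1\wedge\dots\wedge dx_k$ have degree $\le2k\lambda$, so its zeros have degree $\le(2k+1)\lambda$. Thus the divisor of $J=\omega/(dx)^m$ has support of degree $\le(4k+3)\lambda$. For $\partial=\partial/\partial x_1$,
$$\partial\log\omega=(d\log J\wedge dx_2\wedge\dots\wedge dx_k)/dx$$
has height $\le(8k+4)\lambda$. Moreover $(x_1\partial)\log\omega=x_1\,\partial\log\omega+m$.
\end{proof}

Let $v=\ord_E$, with uniformizer $\pi$. The fraction field of the associated graded ring of $v$ is $\bar K=\C(E)(\pi)$, and the grading is an action of $\C^*$. A bar denotes the initial term of a function, form or vector field; it is an object of the same kind on $\bar K$. Let $u$ be a $\C^*$-invariant divisorial valuation of $\bar K$. Given finitely many $\phi$ and $\omega$, there are divisorial valuations $v_t$ on $Z$, for small rational $t>0$, with
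\begin{equation}\label{pert}
v_t(\phi)=v(\phi)+t\,u(\bar\phi),\qquad A_\omega(v_t)=A_\omega(v)+tA_{\bar\omega}(u).
\end{equation}
Indeed, $u|_{\C(E)}$ is trivial or a multiple of some $\ord_P$. In the first case we rescale $v$. In the second case, choose a log resolution of all the data on which $P$ is a component of a transversal intersection $E\cap E'$, and take monomial valuations along $P$.

\begin{prop}\label{vertex}
In Setting \ref{set}, let $\omega$ be a logarithmic pluricanonical form which has an lc place and whose divisor has support of degree $\le\kappa$. Put $\lambda=(14k)^{2k}\kappa$. Then there are an lc place $v=\ord_E$ and functions $g,\phi_1,\dots,\phi_{k-1}$ of height $\le\lambda$, such that $v(g)>0$ and the $\phi_i$ restrict to algebraically independent functions on $E$. One may prescribe $g$ to be any function of height $\le\kappa$ which has positive order at some lc place.

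Moreover, every effective nef $\Q$-divisor $G$ on a model over $Z$ satisfies
\begin{equation}\label{bez}
v(G)\le(k\lambda)^{k-1}\,G\cdot H^{k-1}.
\end{equation}
In particular $|v(\psi)|\le(k\lambda)^{k-1}\hgt(\psi)H^k$ for every function $\psi\neq0$.
\end{prop}

\begin{proof}
\noindent{\bf Step 1.} \emph{At any lc place $v$, there are $y_1,\dots,y_k$ of height $\le(14k)^k\kappa$ with algebraically independent initial terms.}

Suppose that $y_1,\dots,y_l$ have been found, where $0\le l<k$, with height $\le(14k)^l\kappa$. Complete them to a transcendence basis $x_1,\dots,x_k$ by functions of height $\le\kappa$. Put $\partial=\partial/\partial x_k$ and $\psi=\partial\log\omega$. We show that $y_{l+1}=\psi$ works; its height is bounded by Lemma \ref{der}.

The derivation $\bar\partial\ne0$ kills $\bar y_1,\dots,\bar y_l$. It is locally nilpotent on the graded ring of $\C[x_1,\dots,x_k]$, over which $\bar K$ is algebraic. So there is a homogeneous element $b$ of this ring with $\bar\partial b\ne0=\bar\partial^2b$. Put $z=b/\bar\partial b$ and $K_0=\ker\bar\partial\subset\bar K$. Then $\bar\partial z=1$, and $\bar K$ is finite over $K_0(z)$. Write $\bar\omega=J(\eta\wedge dz)^m$, with $\eta$ a top form of $K_0$. Then $\bar\partial J/J=\bar\partial\log\bar\omega$, which is either $\bar\psi$ or $0$.

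Suppose that $\bar\psi\in K_0$. On the curve $\bar K/K_0$, the form $d\log J$ is then a constant multiple of $dz$. It has only simple poles, so it vanishes, and $J\in K_0$. Let $u$ be a pole of $z$ on this curve. It is $\C^*$-invariant, because there are finitely many such poles. We have $A_{\bar\omega}(u)=u(z)<0$, so $A_\omega(v_t)<0$ by (\ref{pert}), a contradiction. Hence $\bar\psi\notin K_0$, and $\bar\psi$ is transcendental over $\C(\bar y_1,\dots,\bar y_l)$.

\medskip\noindent{\bf Step 2.} \emph{Choice of the place.}

Apply Step 1 to an lc place, with $v(g)>0$ if $g$ is prescribed. Otherwise some $v(y_i)$ is nonzero, and we take $g=y_i^{\pm1}$ with $v(g)>0$. Independence of the $\bar y_i$ means that $v$ is an lc place of $\omega_y=d\log y_1\wedge\dots\wedge d\log y_k$. Consider the points
$$(v(y_1),\dots,v(y_k))/v(g)\in\Q^k,$$
where $v$ runs over the common lc places of $\omega$ and $\omega_y$ with $v(g)>0$. On a log resolution one sees that these are the rational points of a finite union of closed rational polyhedra. Among the points of least $\ell^1$-norm, take the lexicographically largest one. Let $v=\ord_E$ be a valuation giving it.

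\medskip\noindent{\bf Step 3.} \emph{Construction of the $\phi_i$.}

The vector fields $\theta_i=y_i\partial/\partial y_i$ do not decrease $v$, and $\bar\theta_i=\bar y_i\partial/\partial\bar y_i$. Let $\mathcal S_0$ consist of the functions $\theta_i\log g$, $\theta_i\log\omega$, and those $y_i$ with $v(y_i)=0$. Put $\mathcal S_{j+1}=\mathcal S_j\cup\bigcup_i\theta_i\mathcal S_j$. These functions are regular at the generic point of $E$. Let $\Phi_j\subset\C(E)$ be the relative algebraic closure of the field generated by the restrictions of $\mathcal S_j$. For some $j\le k-1$ we have $\Phi_j=\Phi_{j+1}=:\Phi$. This field is stable under the $\bar\theta_i$. By Lemma \ref{der}, the elements of $\mathcal S_j$ have height $\le\lambda$. So it remains to exclude that $\operatorname{trdeg}\Phi\le k-2$.

Assume this inequality. The lattice $\{\nu\in\mathbb Z^k\mid\bar y^\nu\in\Phi\}$ has rank $\le k-2$. Choose a primitive vector $\delta$ orthogonal to it and not proportional to $(v(y_i))_i$. Note that $\delta_i=0$ whenever $v(y_i)=0$. Put $\bar\theta=\sum\delta_i\bar\theta_i$.

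We claim that $\bar\theta$ kills $\Phi$; this is the residue argument of \cite{Ax}. For $\phi\in\Phi$, write $(\bar\theta_i\phi)_i=\sum_lc_l\nu_l$, with $\nu_l\in\mathbb Z^k$ and with $c_l\in\Phi$ linearly independent over $\Q$. In $\Omega_{\bar K/\Phi}$ we have $\sum c_l\,d\log\bar y^{\nu_l}=d\phi=0$. Taking residues shows that $\bar y^{\nu_l}$ has no zeros or poles over $\Phi$, so it lies in $\Phi$. Hence $\delta\cdot\nu_l=0$ and $\bar\theta\phi=0$.

Let $K_0=\ker\bar\theta$, and let $z$ be a monomial in the $\bar y_i$ with $\bar\theta z=z$. On the curve $\bar K/K_0$, take a zero $u^+$ and a pole $u^-$ of $z$, scaled so that $u^\pm(z)=\pm1$. Both are $\C^*$-invariant lc places of $\bar\omega_y$, and $u^\pm(\bar y_i)=\pm\delta_i$. If $\psi$ is $\bar g$ or $\bar\omega/\bar\omega_y^m$, then $\bar\theta\log\psi\in\Phi\subset K_0$. Thus $d\log\psi$ is a constant multiple of $d\log z$, and $u^-(\psi)=-u^+(\psi)$. In particular $A_{\bar\omega}(u^-)=-A_{\bar\omega}(u^+)$. Both numbers are non-negative by (\ref{pert}), so both vanish.

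Therefore the valuations $v_t^\pm$ also compete in Step 2. The point given by $v$ lies in the interior of the nondegenerate segment joining their points, and the $\ell^1$-norm is affine on this segment for small $t$. This contradicts the choice of $v$.

\medskip\noindent{\bf Step 4.} \emph{Proof of (\ref{bez}).}

Pass to a model containing $E$ on which each $\phi_i$ is a morphism to $\mathbb P^1$, with fiber class $M_i$. Then $E\cdot M_1\cdots M_{k-1}\ge1$, so $v(G)\le G\cdot M_1\cdots M_{k-1}$. By (S1) we may replace the $M_i$ by $k\lambda H$, one at a time.
\end{proof}

\section{The cone over the canonical model}
Let $(X,B)$ be an $n$-dimensional orbifold with $D=K_X+B$ ample, and put $r=r(X,B)$ and $N=n+1$. Let $C=\operatorname{Proj}R[t]$, where $\deg t=1$. Denote by $o$ the vertex and by $L\cong X$ the divisor $t=0$. Then $L$ is ample, $L|_L=D$ and $L^N=D^n$. We regard $s\in R_m$ as a function on $C$ with polar divisor $mL$.

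Write $K_X=\dv\eta$ and $\C(C)=\C(X)(T)$, so that $R_m\subset\C(X)T^m$. Put $\Omega=\eta\wedge dT/T^2$. The $\C^*$-invariant divisorial valuations are given by
$$w(\phi T^m)=v(\phi)+m(v(D)+\sigma),$$
where $\sigma\in\Q$ and $v$ is trivial or divisorial on $X$. For such $w$ we have $A_\Omega(w)=A(v)-\sigma$ and $w(L)=\max(-\sigma,0)$, and $w$ is centered at $o$ exactly when $\sigma>0$. Using an equivariant log resolution, we obtain:
\begin{itemize}
\item[(C1)] $\dv\Omega=0$, so $K_C\sim0$;
\item[(C2)] away from $o$, the variety $C$ is klt and $(C,L)$ is lc, while $C$ is not lc at $o$;
\item[(C3)] for $0\ne s\in R_m$ with $m>0$, the form $s^{1/m}\Omega$ is logarithmic, and $\ord_L$ is its only lc place, up to scaling, at which $s$ has a pole.
\end{itemize}

A general ruling has $L$-degree $1$, so $\ve(L)\le1$. Put $d=\lceil1/\ve(L)\rceil$ and $H=dL$; then $1\le\ve(H)\le2$. Degrees and heights in this section are taken with respect to $H$. By (S2) and (C1), the system $|3NH|$ is birational. Hence $C$, and the normalization of any subvariety through a general point, has a transcendence basis of height $\le3N$. Taking a power if necessary, we also fix $0\ne s\in R_m$ with $d\le m\le3Nd$.

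\begin{lemm}\label{rd}
We have $r\lesssim d$.
\end{lemm}
\begin{proof}
Apply Proposition \ref{vertex} to $s^{1/m}\Omega$, with $g=1/s$ and $\kappa=6N$. By (C3) the resulting divisor $E$ is $L$. The fiber classes $M_i$ of $\phi_1,\dots,\phi_n$ satisfy
$$M_i|_E\cdot D^{n-1}\le M_i\cdot L^n\lesssim d\,D^n.$$
Since $|\sum M_i|_E|$ is generically finite, (S1) and (S3) give $1/d\lesssim\ve(D)$. We conclude by (S2).
\end{proof}

Fix a very general point $x\in C$. Let $\mathbf B_t$ be the intersection of all effective $G\sim_\Q H$ with $\mult_xG>t$. The \emph{successive minima} are $\mu_i=\inf\{t\mid\dim_x\mathbf B_t\ge i\}$ for $1\le i\le N$. By \cite{AI}, we have $\mu_1=\ve(H)$ and
\begin{equation}\label{mink}
H^N\le N!\,\mu_1\cdots\mu_N.
\end{equation}
The differentiation lemma (\cite[Proposition 2.3]{EKL}, see also \cite[Section 3]{AI}) says that, for a component $Z\ni x$ of $\mathbf B_t$ and any effective $G\sim_\Q H$,
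\begin{equation}\label{diff}
\mult_ZG\ge\mult_xG-t.
\end{equation}
We call $k\in\{1,\dots,n\}$ a \emph{gap} if $\mu_{k+1}>3\mu_k$. For a gap $k$, let $Z\ni x$ be a $k$-dimensional component of $\mathbf B_{\mu_{k+1}/3}$. On its normalization $Z^\nu$, let $\Sigma$ be the sum of the prime divisors mapping into $L\cup\{o\}$.

\begin{lemm}\label{gap}
We have:
\begin{enumerate}
\item $H^k\cdot Z\lesssim\mu_1\cdots\mu_k$;
\item $\ve(H|_Z)\le2$;
\item $\deg(K_{Z^\nu}+\Sigma)\le\beta:=1/d+4N/\mu_{k+1}$.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) For $i>k$, let $G_i\sim_\Q H$ be general with multiplicity $>2\mu_i/3$ at $x$. Then $G_N,\dots,G_{k+1}$ meet properly at $x$, and $\mult_ZG_i\ge\mu_i/3$ by (\ref{diff}). Intersect them successively, discarding components which miss $x$. We get $H^N\ge(H^k\cdot Z)\prod_{i>k}(\mu_i/3)$. Now use (\ref{mink}).

(2) Near a general point $z\in Z$, the set $\mathbf B_{2\mu_{k+1}/3}$ coincides with $Z$. By (\ref{diff}), it contains every curve $\Gamma$ with $H\cdot\Gamma<\frac13\mu_{k+1}\mult_z\Gamma$. The Seshadri constant of $H$ at $z$ is at most $\mu_1<\mu_{k+1}/3$, so it is computed by curves in $Z$.

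(3) Take general divisors like $G_{k+1}$ and break ties. We get $0\le G\sim_\Q\gamma H$, with $\gamma\le4N/\mu_{k+1}$, such that near the generic point of $Z$ the pair $(C,L+G)$ is lc with a unique lc place $S$, whose center is $Z$. By Kawamata's subadjunction (\cite[Theorem 8.3.7 and the proof of Theorem 8.6.1]{Ko}),
$$(L+G)|_{Z^\nu}\sim_\Q K_{Z^\nu}+\Theta+J.$$
Here $J$ is the pushforward of a nef divisor, and $\Theta\ge0$ is the discriminant of $S\to Z^\nu$, computed on a log resolution of $(C,L+G)$.

It suffices to show that $\Theta\ge\Sigma$. Let $p$ be a general point of a component $P$ of $\Sigma$. Its image in $C$ lies on a non-klt center different from $Z$. The fiber $S_p$ is open and closed in the fiber of $S\to Z$. By the Koll\'ar--Shokurov connectedness theorem, $S_p$ meets another divisor of coefficient $\ge1$. So a divisor of coefficient $\ge1$ in the boundary of $S$ dominates $P$, and $P$ has coefficient $\ge1$ in $\Theta$.
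\end{proof}

\begin{lemm}\label{dich}
For every gap $k$, either $d\lesssim\mu_1\cdots\mu_k$ or $\min(d,\mu_{k+1})\lesssim\rho_{k-1}$.
\end{lemm}
\begin{proof}
As $x$ is very general, $Z$ is a general member of a covering family whose total space is generically finite over $C$. Pull $\Omega$ back to a log resolution of this space, and divide it by a top form of the base. We obtain a rational top form $\omega$ on $Z$. By (C3), the form $s^{1/m}\omega$ is logarithmic. By (C2), if $v$ is not centered over $o$, then $A_\omega(v)>0$ and $A_\omega(v)\ge v(L)$.

\medskip\noindent{\bf Case 1.} \emph{$\omega$ is not logarithmic.}

Let $b\in(0,1/m]$ be the least number such that $s^b\omega$ is logarithmic. It is rational, and $s^b\omega$ has an lc place at which $s$ vanishes. On $Z^\nu$, poles of $\omega$ lie over $o$, and they are bounded by twice the zeros of $s$. By Lemma \ref{gap}(3), Proposition \ref{vertex} therefore applies on $Z^\nu$, with $g=s$ and $\kappa=30N$. It gives $v=\ord_E$ with
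$$A_\omega(v)=-b\,v(s)<0,\qquad v(s)\lesssim H^k\cdot Z.$$
Since $A_\omega(v)$ is an integer, $v(s)\ge m\ge d$. Lemma \ref{gap}(1) gives the first alternative.

\medskip\noindent{\bf Case 2.} \emph{$\omega$ is logarithmic.}

On a log resolution $\tilde Z$ of $(Z^\nu,\Sigma)$, let $\Delta$ be the sum of the exceptional divisors and the strict transform of $\Sigma$. Then $\dv\omega+\Delta$ dominates the pullback of $L$, so Lemma \ref{genus} applies. On the other hand, the moving part $M$ of $|j(K_{\tilde Z}+\Delta)|$ satisfies $M\cdot H^{k-1}\le j\beta\,H^k\cdot Z$ for all $j$. By (S1) and Lemma \ref{gap}(2),
$$1/(4\rho_{k-1})\le\ve(K_{\tilde Z}+\Delta)\le2k\beta.$$
This is the second alternative.
\end{proof}

\begin{prop}\label{rec}
Either $r\lesssim\max(\rho_{n-1},\Pi_{n-2})$ or $r^{n+1}D^n\lesssim\Pi_{n-1}$. In particular, $\rho_n\lesssim\rho_1\rho_2\cdots\rho_{n-1}$.
\end{prop}
\begin{proof}
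Go through the gaps in increasing order. Stop at the first gap $k$ at which Case 1 above occurs or $\mu_{k+1}>d$. If there is none, put $k=N$. At every earlier gap $j$ we have $\mu_{j+1}\lesssim\rho_{j-1}$. Between gaps the minima grow by a factor at most $3^N$, and $\mu_1\le2$. Hence $\mu_i\lesssim\rho_{i-2}$ for all $i\le k$.

If $k\le n$, Lemma \ref{dich} gives $d\lesssim\max(\rho_{n-1},\Pi_{n-2})$. If $k=N$, then $d^{n+1}D^n=H^N\lesssim\Pi_{n-1}$ by (\ref{mink}). Lemma \ref{rd} gives the first statement. The second follows from $r^nD^n\ge1$.
\end{proof}

\section{Orbifolds with nearly maximal index}
We keep the notation $(X,B)$, $D$, $r$ of Section 4.

\begin{lemm}\label{sylv}
For $v=\ord_E$, we have $2(A(v)+\tau(v))^2\ge\tau(v)/(n\rho_n^nD^n)$.
\end{lemm}
\begin{proof}
Put $\tau=\tau(v)$ and $\sigma=A(v)+\tau$. Since $\rho_n^nD^n\ge1$, we may assume that $\tau>2\sigma^2$, and so $\sigma<1$. Choose an integer $q\ge2$ with $1/q<\sigma\le1/(q-1)$, and put $t=1/q-A(v)$. Then $0<\tau-t\le2\sigma^2$, so $t>0$.

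On a log smooth model containing $E$, change the coefficient of $E$ to $1-1/q$. The new orbifold is of general type, with volume $\vol(D-tE)$. Since $\vol(D-tE)$ is the volume of a cap of a convex Okounkov body of width $\tau$,
$$\rho_n^{-n}\le\vol(D-tE)\le\bigl(1-(t/\tau)^n\bigr)D^n\le2n\sigma^2D^n/\tau.\qedhere$$
\end{proof}

\begin{prop}\label{alpha}
Assume that $r\ge\rho_n/3$, and put $V=r^nD^n$. Then $r^{1/2}V^{-5/2}\lesssim\alpha(X,B)+1$.
\end{prop}
\begin{proof}
Suppose that $A(v_0)\le a\,\tau(v_0)$ for some $v_0$. We bound $a+1$ from below, and we may assume that $(a+1)V<r$. Choose $s_0,\dots,s_n\in R_r$ defining a generically finite map $h\colon X\dashrightarrow\mathbb P^n$, with $s_0$ of least order at $v_0$. Put
$$\theta=d(s_1/s_0)\wedge\dots\wedge d(s_n/s_0).$$
Then $A_\theta(v_0)$ is the log discrepancy over $\mathbb P^n$ of the restriction of $v_0$.

Resolve $h$, and let $\Delta$ be the pullback of an effective divisor $\sim_\Q D$. Then $h_*\Delta$ has degree $\le V/r$ in $\mathbb P^n$, so its lc threshold is $\ge r/V$. As $\Delta$ is nef, the negativity lemma gives $\Delta\le h^*h_*\Delta$. Hence $\tau(v_0)\le(V/r)A_\theta(v_0)$. Regarding $s_0$ as an $r$-canonical form, we have $A\le A_{s_0}\le A+\tau$. Therefore
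$$b:=\min\{A_{s_0}(v)/A_\theta(v)\mid A_\theta(v)>0\}\le(a+1)V/r<1,$$
and the minimum is attained on a log resolution.

The form $(s_0^{1/r}\theta^{-b})^{1/(1-b)}$ is thus logarithmic and has an lc place. With respect to $H=rD$, the functions $s_i/s_0$ have height $\le1$, so $-2n\le\deg K_X\le1$. The nonzero coefficients of $B$ are $\ge\frac12$, so the support of $B$ has degree $\le4n+2$. Hence Proposition \ref{vertex} applies with $\kappa=12n$. Let $v,g,\phi_i$ be as given there.

By (\ref{bez}) we have $\tau(v)\lesssim V/r$. Since $v(g)\ge1$ and $\hgt(g)\lesssim1$, (S1) gives $1/r\lesssim\tau(v)$. The form $\theta'=d\log g\wedge d\phi_1\wedge\dots\wedge d\phi_{n-1}$ has $A_{\theta'}(v)=0$, and $\hgt(\theta/\theta')\lesssim1$. So $A_\theta(v)=v(\theta/\theta')\lesssim V$ by (\ref{bez}). As $A(v)\le A_{s_0}(v)=bA_\theta(v)$, we obtain
$$A(v)+\tau(v)\lesssim(a+1)V^2/r.$$
On the other hand, $\rho_n^nD^n\le3^nV$, and Lemma \ref{sylv} gives $(rV)^{-1/2}\lesssim A(v)+\tau(v)$.
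\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
Put $S_n=\log\Pi_n$. By Proposition \ref{rec}, $S_n\le2S_{n-1}+Q(n)$ for a polynomial $Q\ge0$. So the non-negative sequence $2^{-n}S_n+\sum_{j>n}2^{-j}Q(j)$ is non-increasing. Let $2c$ be its limit. Then
$$\log\rho_n=S_n-S_{n-1}=(c+o(1))2^n.$$
To see that $c>0$, we use Koll\'ar's example (see \cite{HMX1}). Let $e_0=2$ and $e_{i+1}=e_i^2-e_i+1$. The orbifold $(\mathbb P^n,\sum_{i=0}^{n+1}(1-1/e_i)H_i)$, with general hyperplanes $H_i$, has volume $(e_{n+2}-1)^{-n}$. Hence $\rho_n\ge e_{n+2}-1\ge2^{2^{n+1}}$. This proves (1).

Now $\Pi_{n-1}=\rho_n^{1+o(1)}$, while $\rho_{n-1}$ and $\Pi_{n-2}$ are $\rho_n^{1/2+o(1)}$. If $r\ge\rho_n/3$ and $n\gg0$, the second alternative of Proposition \ref{rec} must hold, so $V\le\rho_n^{o(1)}$. Proposition \ref{alpha} completes the proof of (2).
\end{proof}

\section{Irregular orbifolds}
\begin{setup}
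Let $(X,B)$ be a log smooth orbifold of general type which dominates its canonical model, and put $D=K_X+B$. Let $a_X$ be the Albanese map. After blowing up, it factors through a fibration $f\colon X\to Y$, with $Y$ smooth and generically finite over the Albanese image. Thus $K_Y$ is effective.

Call a divisor \emph{$f$-exceptional} if its image has codimension $\ge2$. By flattening \cite[Lemma 7.3]{Vi1}, we may assume that such divisors are exceptional over the original model. Adding them to $\lfloor mD\rfloor$ then creates no new sections.

Let $(F,B_F)$ be a very general fiber, and $\pi\colon(F,B_F)\to(F_0,B_0)$ its canonical model. We write $r(F)=r(F,B_F)$ and $\alpha(F)=\alpha(F_0,B_0)$.
\end{setup}

\subsection{Twisted adjoint systems}
For a big $\Q$-divisor $M$, let $\cA(M)$ be the largest of the sheaves
$$\cO_X(K_X+\lceil M\rceil)\otimes\cJ(\lceil M\rceil-M+\Theta),\qquad0\le\Theta\sim_\Q M.$$
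By the theory of asymptotic multiplier ideals \cite[Chapter 11]{La}, we have $\cA(M)\subset\cA(M')$ for $M\le M'$, and $\cA(M+P)=\cA(M)\otimes P$ for $P\in\Pic^0(X)$. By Nadel vanishing, $a_{X*}\cA(M)$ is IT$^0$: its twists by $\Pic^0$ have no higher cohomology. An IT$^0$ sheaf is continuously globally generated \cite[Proposition 2.13]{PP}. If it is nonzero, all its twists have sections.

Let $\Theta\ge0$ be such that $\Theta|_F$ is $\Q$-linearly proportional to $D|_F$. We call $\Theta$ \emph{mild} if $(F_0,B_0+\pi_*\Theta|_F)$ is klt. Suppose that $M-(k-1)D$ is vertical over $Y$, and that $\Theta\sim_\Q M$ is mild. Then
\begin{equation}\label{mild}
\text{every section in $R_k(F,B_F)$ vanishes along }\cJ\bigl((\lceil M\rceil-M+\Theta)|_F\bigr).
\end{equation}
Indeed, for a section with divisor $\Delta\sim_\Q k(K_{F_0}+B_0)$, the condition reads $A_{F_0,B_0}(v)+v(\Delta)>v(\pi_*\Theta|_F)$ for all $v$. So the general fiber of $f_*\cA(M)$ is $R_k(F,B_F)$.

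The next lemma is the argument of Chen--Hacon \cite{CH}.

\begin{lemm}\label{CH}
Let $G$ be a divisor with $|G+P|\ne\emptyset$ for all $P\in\Pic^0(X)$. Assume that $M-2G$ is big, that $f_*\cA(M-2G)\ne0$, and that the general fiber of $f_*\cA(M-G)$ defines a birational map of $F$. Then $|K_X+\lceil M\rceil|$ is birational.
\end{lemm}
\begin{proof}
Let $x\ne y$ lie in a small dense open subset of $X$. For general $P$, both $G+P$ and $\cA(M-2G)\otimes P$ have sections vanishing at neither point. Multiplying them, we see that $\cA(M-G)\otimes P$ is generated at $x$ for every $P$. Hence $a_{X*}(\cA(M-G)\otimes\mathcal I_x)$ is IT$^0$. By continuous global generation, for general $P$ some section of $\cA(M-G)\otimes P$ vanishes at $x$ and not at $y$. Multiply it by a section of $G-P$ which does not vanish at $y$.
\end{proof}

\begin{cor}\label{three}
We have $r(X,B)\le3\max(r(F),2)$.
\end{cor}
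\begin{proof}
Let $k=\max(r(F),2)$ and $m\ge3k$. Take $M=(m-1)D$ and $G=\lfloor kD\rfloor=K_X+\lceil(k-1)D\rceil$. General $\Q$-divisors proportional to $D$ are mild, and $M-iG\ge(m-ik-1)D$. So Lemma \ref{CH} applies.
\end{proof}

\subsection{Albanese fibers with large $\alpha$-invariant}
\begin{prop}\label{lift}
Put $r=r(F)$. Let $b\ge1$ be rational with $b<\alpha(F)$ for very general $F$, and put
$$e=\lfloor r/b\rfloor+2,\qquad\ell=4e\,P_r(F,B_F)\,P_{r+e}(F,B_F).$$
If $r\ge2\ell+4$, then $r(X,B)=r$.
\end{prop}

For a torsion-free sheaf $\cE$ and a $\Q$-divisor $\xi$ on $Y$, write $\cE\succeq\xi$ if, for each ample $\Q$-divisor $H$, the sheaf $(S^t\cE)^{**}(t(H-\xi))$ is generically generated for all sufficiently divisible $t$. In that case $c_1(\cE)/\operatorname{rk}\cE-\xi$ is pseudo-effective. Also, $\cE^{\otimes p}\succeq p\xi$ implies $\cE\succeq\xi$. We use Viehweg's weak positivity theorem (\cite{Vi1}, \cite[Chapter 2]{Vi2}) in the following form.
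\begin{itemize}
\item[(WP)] Let $g\colon W\to Y$ be a fibration of smooth projective varieties, $M$ an integral divisor, and $0\le\Theta\sim_\Q M-g^*\xi$. Then $g_*(\omega_{W/Y}(M)\otimes\cJ(\Theta))\succeq\xi$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{lift}]
Restriction to $F$ gives $r(X,B)\ge r$. For the converse we may assume that $\dim Y>0$. For $k\ge r$, put
$$\cV_k=f_*\cO_X(\lfloor kD\rfloor),\qquad\delta_k=c_1(\cV_k)/(k\operatorname{rk}\cV_k).$$
Fix an ample $\Q$-divisor $H_0$ on $Y$ and $0\le\Delta_0\sim_\Q D-f^*H_0$. For small $\epsilon>0$, the sum of $\epsilon\Delta_0$ and a general divisor $\sim_\Q(k-1-\epsilon)D$ is mild. By (WP) and (\ref{mild}), $\cV_k\succeq K_Y+\epsilon H_0$. So $\delta_k$ is big.

Call a $\Q$-divisor $\xi$ on $Y$ \emph{admissible} if, for every ample $\Q$-divisor $H$, there are $t>0$ and an effective $f$-exceptional $E$ such that $|t(D-f^*\xi+f^*H)+E|$ induces a base point free system on $F_0$. The divisor $0$ is admissible. Admissibility is preserved under convex combinations, limits, and subtraction of pseudo-effective divisors.

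\medskip\noindent{\bf Claim 1.} \emph{Let $\xi$ be admissible, $a\in\{0,b\}$, $j\ge r$ and $k\ge\max(r,a+1)$. Then $\cV_k\succeq K_Y+a\delta_j+(k-1-a)\xi$.}

We use Viehweg's fiber product trick. We may work over an open set of $Y$ with complement of codimension $\ge2$, over which $f$ is flat and $\cV_j$, $\cV_k$ are locally free. To apply (WP), one adds divisors lying over the complement to both $M$ and $\Theta$.

Let $p=\operatorname{rk}\cV_j$. Let $g\colon W\to Y$ be a resolution of the $p$-fold fiber product, with general fiber $F^p$ and projections $q_i\colon W\to X$. The inclusion $\det\cV_j\to\cV_j^{\otimes p}$ gives
$$0\le\Delta\sim_\Q\textstyle\sum q_i^*D-p\,g^*\delta_j.$$
Choose general $0\le\Theta_i\sim_\Q D-f^*\xi+f^*H$. Put $M=\sum q_i^*\lceil(k-1)D\rceil$ and
$$\Theta=a\Delta+\textstyle\sum q_i^*\bigl((k-1-a)\Theta_i+\lceil(k-1)D\rceil-(k-1)D\bigr).$$
The $\alpha$-invariant of a product of klt pairs is the minimum of those of the factors \cite[Section 8]{KP}. So $a\Delta+(k-1-a)\sum q_i^*\Theta_i$ is mild for the fiber $(F,B_F)^p$. By (\ref{mild}), the trace map
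$$g_*(\omega_{W/Y}(M)\otimes\cJ(\Theta))\longrightarrow\cV_k(-K_Y)^{\otimes p}$$
is generically an isomorphism. The claim follows from (WP), letting $H$ tend to $0$.

\medskip\noindent{\bf Claim 2.} \emph{Put $\vartheta=b/(1+b)$. Then $K_Y$ and $\vartheta\delta_j$ are admissible, and $k\delta_k-(k-1)\vartheta\delta_j$ is pseudo-effective, for all $j,k\ge r$.}

First take $k$ large and divisible, so that $|k(K_{F_0}+B_0)|$ is free. By Claim 1, the map
$$\xi\longmapsto\bigl(K_Y+a\delta_j+(k-1-a)\xi\bigr)/k$$
preserves admissibility. Its iterates starting from $0$ converge to $(K_Y+a\delta_j)/(1+a)$. Taking $a=0$ and $a=b$ gives the first assertion, since $K_Y$ is effective. For the second, apply Claim 1 with $a=0$ and $\xi=\vartheta\delta_j$. It shows that $k\delta_k-K_Y-(k-1)\vartheta\delta_j$ is pseudo-effective.

\medskip\noindent{\bf Claim 3.} \emph{There is a big integral divisor $\Lambda$ on $Y$ such that $\Lambda/\ell$ is admissible.}

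Put $\Lambda_0=(r+e)\delta_{r+e}-r\delta_r$. In the pseudo-effective order, Claim 2 gives
$$\bigl((r+e-1)\vartheta-r\bigr)\delta_r\ \le\ \Lambda_0\ \le\ \bigl(r+e-(r-1)\vartheta\bigr)\delta_{r+e}.$$
Since $e-1>r/b$, the coefficient on the left is positive, and the one on the right is at most $2e\le4e\vartheta$. So $\Lambda=(\operatorname{rk}\cV_r)(\operatorname{rk}\cV_{r+e})\Lambda_0$ has the required properties.

\medskip
Now put $G=f^*(K_Y+\Lambda)$. The pushforward of the sheaf $\cA(\Lambda)$ from $Y$ to the Albanese variety of $X$ is nonzero and IT$^0$. So $|G+P|\ne\emptyset$ for all $P$. By convexity, $\xi=(K_Y+\Lambda)/(\ell+1)$ is admissible.

Let $m\ge r$. For small $\epsilon>0$ and $H=\epsilon H_0/(2\ell+2)$, we have
$$(m-1)D-2G\sim_\Q(2\ell+2)(D-f^*\xi+f^*H)+\epsilon\Delta_0+(m-2\ell-3-\epsilon)D.$$
Hence there is an effective integral $f$-exceptional divisor $E$ such that, for $M=(m-1)D+E$, the divisor $M-2G$ is big and $\Q$-linearly equivalent to a mild one. The same holds for $M-G$. By (\ref{mild}), both direct images have general fiber $R_m(F,B_F)$. Lemma \ref{CH} shows that $|\lfloor mD\rfloor+E|$ is birational, and therefore so is $\varphi_m$.
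\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n\gg0$. If $r(F)<\rho_n/3$, we conclude by Corollary \ref{three}.

Assume that $r=r(F)\ge\rho_n/3$. By Theorem \ref{ext}(1) we have $\rho_{n-1}<\rho_n/3$, so $\dim F=n$. By Theorem \ref{ext}(2), we may take $b=\lceil\rho_n^{1/3}\rceil$ in Proposition \ref{lift}. Then $e\le\rho_n^{2/3}+2\le r$. For $r\le k\le2r$, the map $\varphi_k$ of $F$ is birational onto a nondegenerate variety of degree at most $k^n\vol(K_F+B_F)$. Hence
$$P_k(F,B_F)\le k^n\vol(K_F+B_F)+n\le\rho_n^{o(1)}.$$
Thus $\ell\le\rho_n^{2/3+o(1)}$, and $r\ge2\ell+4$. Proposition \ref{lift} gives $r(X,B)=r(F)\le\rho_n$.
\end{proof}

\end{document}
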